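\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\so}{\mathfrak{so}}

\title{Absolute Continuity and Continuous Densities of Gaussian Semigroups on Compact Groups via Shannon-to-Min-Entropy Conversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decide whether a symmetric Gaussian convolution semigroup \((\mu_t)\) on a compact connected group must have continuous densities if it is absolutely continuous at all times. The question comes from the work of Bendikov and Saloff-Coste. The answer is yes for central semigroups, and hence on every abelian group. In general it is no.

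Write \(D(\mu_t)\) for the relative entropy with respect to Haar measure. We prove that \(D(\mu_t)=o(1/t)\) as \(t\to0\) forces continuous densities, for any convolution semigroup on a compact metrizable group. The exponent is optimal. We construct a symmetric Gaussian semigroup with \(D(\mu_t)=O(t^{-\gamma})\) for every \(\gamma>1\) whose densities lie in no \(L^p\) with \(p>1\). For central Gaussian semigroups no rate is needed, because the density of \(\mu_{4t}\) is at most \(\exp D(\mu_t)\). A version for tori compares the smoothing parameter of a lattice with its total-variation analogue within a factor of \(2\) in every dimension.

Our starting point is the recent observation of Cai and Zhu that convolution turns Shannon entropy into min-entropy. Their layer argument gives the general criterion, and the obstruction to their inequality has an analogue in the counterexample.
\end{abstract}

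\section{Introduction and Main Results}\label{sec:intro}

If a Brownian motion on a compact group has a density, must that density be continuous? Let \(G\) be a compact connected metrizable group with Haar probability measure \(\nu\). A \emph{convolution semigroup} is a family \((\mu_t)_{t>0}\) of probability measures on \(G\) with \(\mu_s*\mu_t=\mu_{s+t}\) and \(\mu_t\to\delta_{\id}\) weakly as \(t\to0\). It is \emph{Gaussian} if \(t^{-1}\mu_t(G\setminus U)\to0\) for every neighborhood \(U\) of the identity. It is \emph{symmetric} if each \(\mu_t\) is invariant under inversion, and \emph{central} if each \(\mu_t\) is invariant under conjugation. Two regularity properties are basic:
\begin{itemize}
\item[(AC)] for every \(t>0\), the measure \(\mu_t\) is absolutely continuous with respect to \(\nu\);
\item[(CK)] for every \(t>0\), the measure \(\mu_t\) has a continuous density with respect to \(\nu\).
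\end{itemize}

For symmetric Gaussian semigroups on a Lie group, both properties amount to H\"ormander's condition. On the infinite-dimensional torus \(\T^\infty\), they are equivalent when the coordinates move independently, by results of Berg~\cite{Berg} and Bendikov~\cite{Bendikov}. Whether (AC) implies (CK) for general symmetric Gaussian semigroups is a question in the theory developed by Bendikov and Saloff-Coste; see the surveys~\cite{BSC03,SC10}. To our knowledge it has remained open even on \(\T^\infty\), once the coordinates are allowed to be correlated.

We answer the question by treating it as a comparison of entropies. Finite relative entropy gives a density, while a bounded density is a statement about min-entropy. Cai and Zhu~\cite{CZ} recently showed that, on a discrete group, a product of independent factors has min-entropy at least their average Shannon entropy minus a constant. The number of factors they need is logarithmic in the support size, which is infinite here. However, a semigroup can be split into any number of factors. We determine when this is enough.

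\subsection{Main results}

For a probability measure \(\mu\) with density \(f\), write
\[
D(\mu)=\int f\ln f\,d\nu,\qquad
D_\alpha(\mu)=\frac1{\alpha-1}\ln\int f^\alpha\,d\nu,\qquad
D_\infty(\mu)=\ln\|f\|_\infty ,
\]
and put \(D_1=D\). Thus \(-D\) is Shannon entropy and \(-D_\infty\) is min-entropy, both relative to \(\nu\). Section~\ref{sec:prelim} extends these definitions to all probability measures.

\paragraph{Shannon-to-min-entropy conversion.}
The first result needs neither symmetry nor the Gaussian property.

\begin{theorem}[Entropy criterion]\label{thm:criterion}
Let \((\mu_t)\) be a convolution semigroup on \(G\), and suppose that
\[
\kappa=\limsup_{t\to0}\,tD(\mu_t)<\infty .
\]
Then \(\mu_t\) has a continuous density for every \(t>2e\kappa\). In particular, \(D(\mu_t)=o(1/t)\) implies \emph{(CK)}.
\end{theorem}

\paragraph{Resolution of the general problem.}
Just beyond this rate the conclusion fails, even for Brownian motions.

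\begin{theorem}[(AC) does not imply (CK)]\label{thm:counter}
There is a symmetric Gaussian semigroup \((\mu_t)\), on a countable product of special orthogonal groups, with the following properties.
\begin{enumerate}
\item[(i)] \(D(\mu_t)<\infty\) for every \(t>0\), so \emph{(AC)} holds. Moreover, \(D(\mu_t)=O(t^{-\gamma})\) as \(t\to0\) for every \(\gamma>1\).
\item[(ii)] For every \(t>0\) and \(p>1\), the density of \(\mu_t\) does not belong to \(L^p(\nu)\).
\end{enumerate}
The semigroup can be chosen with an elliptic generator on every Lie quotient.
\end{theorem}

\paragraph{Central semigroups and abelian groups.}
For central semigroups, four factors suffice in every dimension.

\begin{theorem}[Conversion with four factors]\label{thm:central}
Let \((\mu_t)\) be a symmetric central Gaussian semigroup on \(G\). For \(t>0\) and \(0<\alpha\le\beta<\infty\),
\begin{equation}\label{eq:monotone}
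D_\beta(\mu_{\beta t})\le D_\alpha(\mu_{\alpha t}).
\end{equation}
In particular, \(D_\infty(\mu_{4t})\le D(\mu_t)\). If \(G\) is abelian, then also
\begin{equation}\label{eq:abelian}
D_\infty(\mu_{4t})\le D_{1/2}(\mu_t).
\end{equation}
\end{theorem}

\begin{corollary}[(AC) implies (CK) in the central case]\label{cor:central}
Let \((\mu_t)\) be a symmetric central Gaussian semigroup, and let \(t_0\) be the infimum of the times at which \(\mu_t\) is not singular with respect to \(\nu\). If \(p>1\) and \(t>pt_0\), then \(\mu_t\) has a density in \(L^p(\nu)\). If \(t>4t_0\), then \(\mu_t\) has a continuous density. Hence \emph{(AC)} and \emph{(CK)} are equivalent for central semigroups, and for all symmetric Gaussian semigroups on abelian groups.
\end{corollary}

The factor \(4\) in \eqref{eq:abelian} is optimal. The factor \(4\) in Corollary~\ref{cor:central} cannot be lowered below \(e\), although it equals \(2\) for independent coordinates on \(\T^\infty\). Both limitations are proved in Appendix~\ref{app:sharp}.

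\paragraph{Smoothing of lattices.}
Let \(\Lambda\subset\R^n\) be a full-rank lattice with dual \(\Lambda^*\). Its smoothing parameter \(\eta_\varepsilon(\Lambda)\) is the least \(s\) with \(\sum_{y\in\Lambda^*\setminus\{0\}}e^{-\pi s^2|y|^2}\le\varepsilon\). Let \(\Delta_s(\Lambda)\) be the total-variation distance from uniform of the Gaussian with density \(s^{-n}e^{-\pi|x|^2/s^2}\), reduced modulo \(\Lambda\). Micciancio and Regev~\cite{MR} showed that \(s\ge\eta_\varepsilon(\Lambda)\) implies \(\Delta_s(\Lambda)\le\varepsilon/2\). We obtain a converse.

\begin{corollary}[Statistical smoothing]\label{cor:lattice}
If \(\Delta_s(\Lambda)\le\varepsilon\) with \(0<\varepsilon<1\), then \(\eta_{\varepsilon'}(\Lambda)\le2s\), where \(\varepsilon'=(1-\varepsilon)^{-2}-1\).
\end{corollary}

\subsection{Related work}

For independent coordinates on \(\T^\infty\), there is a critical time \(t_0\) separating singularity from absolute continuity, and boundedness of the density begins at \(2t_0\)~\cite{Berg,Bendikov}. The proofs use the product structure through Kakutani's theorem. Bendikov and Saloff-Coste~\cite{BSC01} studied central semigroups by splitting them into a semisimple part and an abelian part. The abelian part need not be a product of circles with independent motions. Corollary~\ref{cor:central} requires no product structure.

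The decomposition into uniform layers, and the bound on a convolution by its widest layer, are due in this use to Cai and Zhu~\cite[Section~4]{CZ}. We adapt them to Haar measure and let the number of factors vary with the height of the density. Cai and Zhu also show, using a mixture of a point mass and a uniform law, that a rare failure to mix limits their inequality~\cite[Appendix~C]{CZ}. Our counterexample produces such a failure with continuous paths. A similar effect separates total-variation and uniform mixing on lamplighter groups, as shown by Peres and Revelle~\cite{PR}. For symmetric walks on discrete groups at large times, Peres and Zheng~\cite{PZ} related Shannon entropy to return probabilities through the spectral profile.

The proof of \eqref{eq:monotone} uses the local logarithmic Sobolev inequality of Bakry--\'Emery theory~\cite[Section~5.5]{BGL}. It also uses Gross's method of differentiating along a curve of exponents~\cite{Gross}. Related hypercontractive estimates for heat kernels appear in Bakry, Bolley, and Gentil~\cite{BBG}. The proof of \eqref{eq:abelian} rests on the classical addition formula for theta functions, which was applied to lattice Gaussians in~\cite{ADRS,RSD17}.

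The reverse Minkowski theorem of Regev and Stephens-Davidowitz~\cite{RSD24} gives an implication in the direction of Corollary~\ref{cor:lattice}, with a factor logarithmic in \(n\). Alamati, Peikert, and Stephens-Davidowitz~\cite{APS} used it for this purpose. That route passes through determinants of projections, and on \(\Z^n\) it must lose a factor of order \(\sqrt{\log n}\). Debris-Alazard, Ducas, Resch, and Tillich~\cite{DDRT} studied sufficient conditions for smoothing in total variation.

\subsection{Organization}

Section~\ref{sec:overview} explains the arguments informally, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:layers} proves the entropy criterion. Section~\ref{sec:counter} constructs the counterexample, and Section~\ref{sec:central} treats central semigroups and lattices. The appendices contain a finite-dimensional heat kernel estimate and the sharpness examples.

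\section{Technical Overview}\label{sec:overview}

\subsection{From Shannon entropy to a bounded density}

Every density is a mixture of uniform laws on its superlevel sets. Call a layer narrow if its Haar measure is less than \(e^{-u}\). If the relative entropy is \(D\), a random layer is narrow with probability at most about \(D/u\). A product of independent factors has density at most \(e^u\) as soon as one of their layers is not narrow.

Now split \(\mu_t\) into about \(u\) equal factors. The mass of \(\mu_t\) above height \(e^u\) is then at most about \((D(\mu_{t/u})/u)^u\). When \(D(\mu_s)=o(1/s)\), this decays faster than every exponential in \(u\). The density is therefore square-integrable, and one more convolution makes it continuous.

\subsection{A rare event shared by many coordinates}

The layer argument shows what a counterexample must contain. It needs an event on which the process stays in a very small set, with probability far larger than the Haar measure of that set.

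We run \(N\) copies of a diffusion on \(\SO(d)\). Each copy has its own noise, and all copies share one additional Brownian motion \(B\). Given a typical path of \(B\), the copies are independent and mix exponentially fast. The relative entropy at time \(s\ge1\) is therefore at most \(CNe^{-cs}\).

If \(B\) stays in a short interval, however, every copy nearly fixes one vector. The whole system then lies in a set of measure \(e^{-N/8}\). Confining \(B\) has probability at least \(\exp(-Cs^{1+1/(d-2)})\), whatever the value of \(N\). So Shannon entropy becomes small after time \(O(\log N)\), while the density remains large for a time that is a power of \(N\). A product of accelerated systems of this kind gives Theorem~\ref{thm:counter}.

\subsection{Why central semigroups behave differently}

A central generator commutes with all left-invariant vector fields. This gives a logarithmic Sobolev inequality for \(\mu_t\) whose constant does not depend on the group. It bounds the growth of \(D_\alpha(\mu_t)\) in \(\alpha\) by the same Fisher information that governs its decay in \(t\). The decay compensates for the growth when \(t\) is proportional to \(\alpha\).

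On a torus there is also a direct mixture argument. The normalized square of the density at time \(2t\) is a mixture of translates of the density at time \(t\).

\section{Preliminaries}\label{sec:prelim}

Let \(\mu\) be a probability measure on \(G\), and let \(f\) be the density of its absolutely continuous part. For \(0<\alpha<1\), we define \(D_\alpha(\mu)\) by the formula of Section~\ref{sec:intro}. It is finite exactly when \(\mu\) is not singular. For \(\alpha\ge1\), we set \(D_\alpha(\mu)=\infty\) unless \(\mu\) is absolutely continuous.

We use the following standard properties of R\'enyi divergences~\cite{vEH}.
\begin{itemize}
\item[(R1)] \(D_\alpha(\mu)\) is nondecreasing in \(\alpha\in(0,\infty]\).
\item[(R2)] Suppose that increasing \(\sigma\)-algebras generate the Borel \(\sigma\)-algebra. For each \(\alpha\in(0,\infty]\), the divergences of the restrictions of \(\mu\) from those of \(\nu\) increase to \(D_\alpha(\mu)\).
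\item[(R3)] \(D_\alpha\) is additive over finite and countable products. The functional \(D\) is convex, so convolution cannot increase it.
\end{itemize}
The Gibbs variational inequality states that, for bounded measurable \(\phi\),
\begin{equation}\label{eq:gibbs}
\int\phi\,d\mu\le D(\mu)+\ln\int e^\phi\,d\nu .
\end{equation}
If \(\mu\) has a density \(f\in L^2(\nu)\), then \(f*f\) is continuous and bounded by \(\|f\|_2^2\). In particular,
\begin{equation}\label{eq:square}
D_\infty(\mu*\mu)\le D_2(\mu).
\end{equation}

By Hunt's theorem, the symmetric Gaussian semigroups on a compact connected Lie group are those generated by finite sums \(L=\sum_iX_i^2\) of squares of left-invariant vector fields~\cite{Heyer}. The semigroup is central exactly when the tensor \(\sum_iX_i\otimes X_i\) is invariant under the adjoint action.

A general \(G\) has decreasing closed normal subgroups \(H_n\), with trivial intersection, such that each \(G/H_n\) is a Lie group. The \(\sigma\)-algebras pulled back from these quotients generate the Borel \(\sigma\)-algebra. The Gaussian property passes to quotients by definition. It also passes to countable products, because a basic neighborhood restricts only finitely many factors.

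\section{Shannon-to-Min-Entropy Conversion on Compact Groups}\label{sec:layers}

\subsection{Uniform layers}

The following lemma is the layer argument of~\cite{CZ}, stated for Haar measure.

\begin{lemma}[Layer bound]\label{lem:layers}
Suppose \(D(\mu)<\infty\), and let \(f_k\) be the density of \(\mu^{*k}\). For every \(u>0\) and \(k\ge1\),
\[
\int(f_k-e^u)^+\,d\nu\le\left(\frac{D(\mu)+\ln2}{u}\right)^k .
\]
\end{lemma}

\begin{proof}
For \(y>0\), let \(A_y=\{f_1>y\}\) and \(a(y)=\nu(A_y)\). Since \(f_1=\int_0^\infty\1_{A_y}\,dy\), the function \(a\) is a probability density on \((0,\infty)\). We can sample from \(\mu\) by drawing \(y\) with density \(a\) and then drawing a uniform point of \(A_y\).

Call the layer \(A_y\) narrow if \(a(y)<e^{-u}\). The layers are nested, so the union \(A\) of the narrow ones has \(\nu(A)\le e^{-u}\). A narrow layer is selected with probability at most \(\mu(A)\). Applying \eqref{eq:gibbs} to \(\phi=u\1_A\) gives
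\[
u\mu(A)\le D(\mu)+\ln\bigl(1+e^u\nu(A)\bigr)\le D(\mu)+\ln2 .
\]

Select the layers of the \(k\) factors independently. If one of them is not narrow, that factor has conditional density at most \(e^u\). Convolution on either side with a probability measure preserves this bound. Hence \(\mu^{*k}\) is the sum of a measure dominated by \(e^u\nu\) and a measure of mass at most \(\mu(A)^k\). The lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

\begin{proof}
Fix \(t>e\kappa\), and choose \(\theta\) with \(\kappa/t<\theta<1/e\). Since \(D(\mu_s)\) is finite for small \(s\), the measure \(\mu_t\) has a density \(f\). For \(u>0\), take \(k=\lceil u\rceil\). There is \(u_0>0\) such that
\[
\frac{D(\mu_{t/k})+\ln2}{u}\le\theta\qquad\text{for all }u\ge u_0,
\]
because the left side has upper limit at most \(\kappa/t\). Lemma~\ref{lem:layers}, applied to \(\mu_t=\mu_{t/k}^{*k}\), gives \(\int(f-e^u)^+d\nu\le\theta^u\) for these \(u\). Therefore,
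\[
\int f^2\,d\nu=2\int_0^\infty\!\!\int(f-y)^+\,d\nu\,dy
\le2e^{u_0}+2\int_{u_0}^\infty(e\theta)^u\,du<\infty .
\]
It follows that \(\mu_{2t}\) has the continuous density \(f*f\).
\end{proof}

\section{An Absolutely Continuous Semigroup with Unbounded Densities}\label{sec:counter}

We first build a finite-dimensional system and prove two estimates for it. We then take a product of such systems.

\subsection{Diffusions with a shared noise}

Fix an odd integer \(d\ge3\), and put \(m=d-2\) and \(K=\SO(d)\). Let \(v_0,\dots,v_{d-1}\) be the standard basis of \(\R^d\), and let \(E_{i,j}=v_iv_j^{\mathsf T}-v_jv_i^{\mathsf T}\). Define
\begin{equation}\label{eq:XY}
X=\sum_{i=0}^{d-2}E_{i,i+1},\qquad Y=E_{d-2,d-1}.
\end{equation}
In operator norm, \(\|X\|\le2\) and \(\|Y\|=1\). The vector \(X^\ell v_0\) lies in the span of \(v_0,\dots,v_\ell\), so \(YX^\ell v_0=0\) for \(\ell<m\). Since \(e^{\theta X}\) is orthogonal, Taylor's formula gives
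\begin{equation}\label{eq:flat}
|Ye^{\theta X}v_0|\le|2\theta|^m\qquad(\theta\in\R).
\end{equation}

Let \(B,W^1,W^2,\dots\) be independent standard real Brownian motions, and put \(Y_s=e^{B_sX}Ye^{-B_sX}\). Let \(h^i\) solve the linear It\^o equation
\begin{equation}\label{eq:h}
dh^i_s=h^i_sY_s\,dW^i_s+\tfrac12h^i_sY_s^2\,ds,\qquad h^i_0=I .
\end{equation}
Since \(Y_s\) is antisymmetric, \(h^i_s\) stays in \(K\). Set \(g^i_s=h^i_se^{B_sX}\). It\^o's formula gives
\[
dg^i_s=g^i_s\,(X\,dB_s+Y\,dW^i_s)+\tfrac12g^i_s(X^2+Y^2)\,ds .
\]
Thus \((g^1_s,\dots,g^N_s)\) is the left-invariant diffusion on \(K^N\) with generator
\[
\tfrac12(X,\dots,X)^2+\tfrac12\sum_{i=1}^NY_{(i)}^2 ,
\]
where \(Y_{(i)}\) is the copy of \(Y\) in the \(i\)-th factor. Its laws \(\sigma^{d,N}_s\) form a symmetric Gaussian semigroup. By \eqref{eq:h}, the variables \(g^1_s,\dots,g^N_s\) are independent and identically distributed conditional on \(B\).

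\subsection{Shannon entropy of the system}

\begin{lemma}[Entropy bound]\label{lem:entropy}
For every odd \(d\ge3\) and every \(\gamma>0\), there is \(C(d,\gamma)\ge1\) such that
\[
D(\sigma^{d,N}_s)\le C(d,\gamma)\,N s^{-\gamma}\qquad\text{for all }N\ge1\text{ and }s>0 .
\]
\end{lemma}

\begin{proof}
Let \(\xi\) be the conditional law of \(g^1_s\) given \(B\), so that \(\sigma^{d,N}_s=\E\,\xi^{\otimes N}\). By (R3), (R1), and Jensen's inequality,
\[
D(\sigma^{d,N}_s)\le N\,\E D(\xi)\le N\ln\E\,e^{D_2(\xi)} .
\]

The last expectation involves only two copies. By Lemma~\ref{lem:two} in Appendix~\ref{app:two}, the measure \(\sigma^{d,2}_s\) has a bounded density \(q_s\). Let \(\mathcal P\) be a finite Borel partition of \(K\), and let \(\nu\) be Haar measure on \(K\). Cells of Haar measure zero almost surely have \(\xi\)-measure zero, so we omit them. Then
\[
\E\sum_{P\in\mathcal P}\frac{\xi(P)^2}{\nu(P)}
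=\sum_{P\in\mathcal P}\frac{\sigma^{d,2}_s(P\times P)}{\nu(P)}\le\|q_s\|_\infty .
\]
Refine the partitions until they generate the Borel \(\sigma\)-algebra. By (R2) and monotone convergence, \(\E e^{D_2(\xi)}\le\|q_s\|_\infty\).

Lemma~\ref{lem:two} shows that \(\ln\|q_s\|_\infty\) is \(O(\ln(2/s))\) for \(s\le1\) and decays exponentially for \(s\ge1\). It is therefore at most \(C(d,\gamma)s^{-\gamma}\) for all \(s>0\).
\end{proof}

\subsection{Confinement of the shared noise}

Consider the set
\[
F_{d,N}=\Bigl\{(g^1,\dots,g^N)\in K^N:\ \frac1N\sum_{i=1}^N\langle v_0,g^iv_0\rangle\ge\frac12\Bigr\}.
\]
Under Haar measure the summands are independent, lie in \([-1,1]\), and have mean zero. By Hoeffding's inequality, \(F_{d,N}\) has Haar measure at most \(e^{-N/8}\). The next bound does not depend on \(N\).

\begin{lemma}[Confinement bound]\label{lem:confine}
For every \(N\ge1\) and \(s\ge1\),
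\[
\sigma^{d,N}_s(F_{d,N})\ge\tfrac12\exp\bigl(-32\pi^2s^{1+1/m}\bigr).
\]
\end{lemma}

\begin{proof}
Let \(r=s^{-1/(2m)}/16\), and let \(\mathcal E\) be the event that \(|B_u|<r\) for all \(u\le s\). Stop the martingale \(\cos(\pi B_u/(2r))\exp(\pi^2u/(8r^2))\) when \(|B_u|\) reaches \(r\). This gives
\begin{equation}\label{eq:stay}
\Pr[\mathcal E]\ge\exp\bigl(-\pi^2s/(8r^2)\bigr)=\exp\bigl(-32\pi^2s^{1+1/m}\bigr).
\end{equation}

Condition on a path of \(B\) in \(\mathcal E\), and put \(z_u=\E[h^1_u\mid B]^{\mathsf T}v_0\). The matrix \(P_u=-Y_u^2\) is an orthogonal projection. By \eqref{eq:h}, we have \(z_u'=-\frac12P_uz_u\) and \(z_0=v_0\). Hence
\[
\frac d{du}|z_u-v_0|^2=-|P_uz_u|^2+\langle P_uz_u,P_uv_0\rangle\le\tfrac14|P_uv_0|^2 .
\]
By \eqref{eq:flat}, \(|P_uv_0|=|Ye^{-B_uX}v_0|\le(2r)^m\) for \(u\le s\). Integrating gives
\[
|z_s-v_0|\le\tfrac12\sqrt s\,(2r)^m=\tfrac12\,8^{-m}\le\tfrac1{16}.
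\]
Also \(|e^{B_sX}v_0-v_0|\le2r\le1/8\). Therefore, on \(\mathcal E\),
\begin{equation}\label{eq:mean}
\E[\langle v_0,g^i_sv_0\rangle\mid B]=\langle z_s,e^{B_sX}v_0\rangle\ge1-\tfrac1{16}-\tfrac18=\tfrac{13}{16}.
\end{equation}

The average that defines \(F_{d,N}\) is at most \(1\), and its conditional mean is at least \(3/4\). By Markov's inequality, it is at least \(1/2\) with conditional probability at least \(1/2\). Combining this with \eqref{eq:stay} proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

\begin{proof}
For \(j\ge1\), let \(d_j=2j+1\), \(m_j=2j-1\), and \(\gamma_j=1+3/m_j\). Choose \(b_j\) and \(N_j\) by
\begin{equation}\label{eq:parameters}
b_j^{1/m_j}=2^{j+1}C(d_j,\gamma_j),\qquad N_j=\bigl\lceil b_j^{1+2/m_j}\bigr\rceil .
\end{equation}
Both sequences tend to infinity. Define
\[
G=\prod_{j\ge1}\SO(d_j)^{N_j},\qquad
\mu_t=\bigotimes_{j\ge1}\sigma^{d_j,N_j}_{b_jt}.
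\]
The group \(G\) is compact, connected, and metrizable, and \((\mu_t)\) is a symmetric Gaussian semigroup.

By Lemma~\ref{lem:entropy} and \eqref{eq:parameters}, the \(j\)-th factor has relative entropy at most
\[
2b_j^{1+2/m_j}\,C(d_j,\gamma_j)\,(b_jt)^{-\gamma_j}=2^{-j}t^{-\gamma_j}.
\]
Since \(1<\gamma_j\le4\), these bounds are summable for every \(t>0\). By (R3), \(D(\mu_t)<\infty\).

Now fix \(\gamma>1\) and let \(t\le1\). The factors with \(\gamma_j\le\gamma\) contribute at most \(t^{-\gamma}\) in total. There are finitely many other factors, and each contributes \(O(t^{-\gamma})\) by Lemma~\ref{lem:entropy} with exponent \(\gamma\). This proves (i).

For (ii), fix \(t>0\). Let \(F_j\subseteq G\) be the preimage of \(F_{d_j,N_j}\). By \eqref{eq:parameters},
\[
(b_jt)^{1+1/m_j}\le\max\{1,t^2\}\,b_j^{-1/m_j}N_j\le\max\{1,t^2\}\,2^{-j}N_j .
\]
Lemma~\ref{lem:confine} applies for all large \(j\), and gives \(\mu_t(F_j)\ge e^{-o(N_j)}\). If \(\mu_t\) had a density \(f\in L^p(\nu)\) with \(p>1\), then H\"older's inequality would give
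\[
\mu_t(F_j)\le\|f\|_p\,\nu(F_j)^{1-1/p}\le\|f\|_p\,e^{-(1-1/p)N_j/8}.
\]
These two bounds are incompatible for large \(j\), which proves (ii).

Finally, we make the generator elliptic. Let \((\tau^j_s)\) be the heat semigroup of a bi-invariant metric on \(\SO(d_j)\). By Schur's lemma, the mean matrix of \(\tau^j_s\) is \(c_j(s)I\), and \(c_j(s)\to1\) as \(s\to0\). Choose \(\varepsilon_j>0\) with \(c_j(\varepsilon_jt)\ge12/13\) for all \(t\le j\). Replace the \(j\)-th factor of \(\mu_t\) by its convolution with \((\tau^j_{\varepsilon_jt})^{\otimes N_j}\).

Since \(\tau^j\) is central, the result is again a symmetric Gaussian semigroup. Its generator is elliptic on every finite product of factors, and hence on every Lie quotient. Relative entropy does not increase, so (i) persists. For \(j\ge t\), the conditional mean in \eqref{eq:mean} remains at least \(3/4\). The conclusion of Lemma~\ref{lem:confine}, and with it (ii), therefore persists as well.
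\end{proof}

\section{Central Semigroups and Lattices}\label{sec:central}

We prove two finite-dimensional inequalities and then pass to the limit over Lie quotients.

\subsection{Monotonicity in the R\'enyi order}

\begin{proposition}\label{prop:lie}
Let \((\mu_t)\) be the heat semigroup of a bi-invariant metric on a compact connected Lie group. For each \(s>0\), the function \(\alpha\mapsto D_\alpha(\mu_{\alpha s})\) is nonincreasing on \((0,\infty)\).
\end{proposition}

\begin{proof}
Write the generator as \(L=\sum_iX_i^2\), with \((X_i)\) an orthonormal basis of left-invariant vector fields. Put \(\Gamma(\phi)=\sum_i(X_i\phi)^2\) and \(P_t=e^{tL}\).

We first recall the local logarithmic Sobolev inequality. Let \(\phi\) be smooth and positive. Since \(L\) commutes with each \(X_i\), the Cauchy--Schwarz inequality gives \(\Gamma(P_u\phi)/P_u\phi\le P_u(\Gamma(\phi)/\phi)\). For \(\psi=P_{t-u}\phi\), it follows that
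\[
\frac d{du}P_u(\psi\ln\psi)=P_u\bigl(\Gamma(\psi)/\psi\bigr)\le P_t\bigl(\Gamma(\phi)/\phi\bigr).
\]
Integrate over \(u\in[0,t]\) and evaluate at the identity. If \(\int\phi\,d\mu_t=1\), the result is
\begin{equation}\label{eq:lsi}
\int\phi\ln\phi\,d\mu_t\le t\int\frac{\Gamma(\phi)}\phi\,d\mu_t .
\end{equation}

The density \(f_t\) of \(\mu_t\) is smooth and positive, and satisfies \(\partial_tf_t=Lf_t\). For \(\alpha\ne1\), set
\[
Z=\int f_t^\alpha\,d\nu,\qquad
\phi=\frac{f_t^{\alpha-1}}Z,\qquad
J=\frac1Z\int\Gamma(\ln f_t)\,f_t^\alpha\,d\nu .
\]
Then \(\int\phi\,d\mu_t=1\) and \(\int\Gamma(\phi)/\phi\,d\mu_t=(\alpha-1)^2J\). Differentiating \(D_\alpha(\mu_t)=\ln Z/(\alpha-1)\) in \(\alpha\) and using \eqref{eq:lsi}, we obtain
\[
\partial_\alpha D_\alpha(\mu_t)=\frac1{(\alpha-1)^2}\int\phi\ln\phi\,d\mu_t\le tJ .
\]
Differentiating in \(t\) and integrating by parts, we obtain
\[
\partial_tD_\alpha(\mu_t)=\frac{\alpha}{(\alpha-1)Z}\int f_t^{\alpha-1}Lf_t\,d\nu=-\alpha J .
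\]
Along \(t=\alpha s\), the total derivative in \(\alpha\) is therefore at most \(tJ-s\alpha J=0\). The function is continuous at \(\alpha=1\), so it is nonincreasing throughout.
\end{proof}

\subsection{A mixture identity on flat tori}

Let \(\Lambda\subset\R^n\) be a lattice of covolume \(V\), and put \(w_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/(4t)}\). The heat kernel on \(\R^n/\Lambda\), relative to Haar probability measure, is
\[
f_t(x)=V\sum_{\lambda\in\Lambda}w_t(x+\lambda)=\sum_{y\in\Lambda^*}e^{-4\pi^2t|y|^2}e^{2\pi i\langle x,y\rangle}.
\]
The second expression follows by Poisson summation. It shows that \(\|f_t\|_\infty=f_t(0)\).

\begin{proposition}\label{prop:torus}
For every lattice and every \(t>0\), we have \(f_{4t}(0)\le\bigl(\int\sqrt{f_t}\,d\nu\bigr)^{-2}\).
\end{proposition}

\begin{proof}
The parallelogram law gives \(w_{2t}(a)w_{2t}(b)=w_t(\frac{a+b}2)\,w_{4t}(a-b)\). Apply this with \(a=x+\lambda+u\) and \(b=x+\lambda\), and sum over \(\lambda,u\in\Lambda\). We obtain
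\[
f_{2t}(x)^2=f_{4t}(0)\sum_{u\in\Lambda}p_u\,f_t(x+u/2),
\qquad p_u=\frac{Vw_{4t}(u)}{f_{4t}(0)} .
\]
The weights \(p_u\) sum to one. By concavity of the square root,
\[
f_{2t}(x)\ge\sqrt{f_{4t}(0)}\sum_{u\in\Lambda}p_u\sqrt{f_t(x+u/2)} .
\]
Integration over the torus gives \(1\ge\sqrt{f_{4t}(0)}\int\sqrt{f_t}\,d\nu\).
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:central} and its corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:central}]
By (R2), it suffices to prove \eqref{eq:monotone} and \eqref{eq:abelian} on each Lie quotient \(G/H_n\). There the generator is \(\sum_iX_i^2\), and centrality implies that the span of the \(X_i\) is an ideal of the Lie algebra.

If this ideal is proper, the semigroup is carried by a Lie subgroup of smaller dimension, which has Haar measure zero. All the divergences are then infinite, and there is nothing to prove.

Otherwise, the generator is the Laplacian of a bi-invariant metric, and Proposition~\ref{prop:lie} gives \eqref{eq:monotone}. If \(G\) is abelian, the quotient is a flat torus, and Proposition~\ref{prop:torus} gives \eqref{eq:abelian}.

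Finally, \eqref{eq:square} and \eqref{eq:monotone} give \(D_\infty(\mu_{4t})\le D_2(\mu_{2t})\le D(\mu_t)\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:central}]
Let \(p>1\) and \(t>pt_0\). Choose \(s<t/p\) such that \(\mu_s\) is not singular, and put \(\alpha=ps/t<1\). Applying \eqref{eq:monotone} at time \(t/p\) gives
\[
D_p(\mu_t)\le D_\alpha(\mu_s)<\infty .
\]
Thus \(\mu_t\) has a density in \(L^p(\nu)\). If \(t>4t_0\), then \(\mu_{t/2}\) has a density in \(L^2(\nu)\), so \(\mu_t\) has a continuous density. Property (AC) gives \(t_0=0\), and every semigroup on an abelian group is central.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
Take \(t=s^2/(4\pi)\). Then
\[
\int\sqrt{f_t}\,d\nu\ge\int\min\{f_t,1\}\,d\nu=1-\Delta_s(\Lambda)\ge1-\varepsilon .
\]
Proposition~\ref{prop:torus} gives \(\sum_{y\in\Lambda^*}e^{-\pi(2s)^2|y|^2}=f_{4t}(0)\le(1-\varepsilon)^{-2}\). Removing the term \(y=0\) proves the claim.
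\end{proof}

\section{Conclusion}

Absolute continuity of a symmetric Gaussian semigroup implies continuity of its densities when the semigroup is central, and in particular on abelian groups. It does not do so on general compact connected groups. There the layer argument shows that relative entropy \(o(1/t)\) is sufficient, and a shared noise shows that no larger power of \(1/t\) is sufficient.

Two quantitative questions remain. We do not know the optimal factor in Corollary~\ref{cor:central}, which lies between \(e\) and \(4\). We also do not know whether a Gaussian counterexample can satisfy \(D(\mu_t)\le\omega(t)/t\) for an arbitrary prescribed function \(\omega\) tending to infinity as \(t\to0\).

\appendix

\section{The Heat Kernel of Two Copies}\label{app:two}

We use the following standard facts~\cite[Chapters~III--V]{VSC}. Suppose that finitely many left-invariant vector fields generate the Lie algebra of a compact connected Lie group. Then the sum of their squares has a smooth, strictly positive heat kernel. This kernel is at most \(Cs^{-Q}\) at times \(s\le1\), for some constants \(C\) and \(Q\).

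\begin{lemma}\label{lem:two}
For odd \(d\ge3\), the measure \(\sigma^{d,2}_s\) has a smooth density \(q_s\). There are positive constants \(C,Q,c\), depending only on \(d\), such that
\[
\|q_s\|_\infty\le Cs^{-Q}\quad(s\le1),\qquad
\|q_s-1\|_\infty\le Ce^{-cs}\quad(s\ge1).
\]
\end{lemma}

\begin{proof}
We first show that the matrices \(X\) and \(Y\) in \eqref{eq:XY} generate \(\so(d)\). Let \(X_\ell=\sum_{i<\ell}E_{i,i+1}\). Suppose that the generated algebra contains \(X_{\ell+1}\) and \(E_{\ell,\ell+1}\) for some \(\ell\ge1\), as it does for \(\ell=d-2\). It then contains their difference \(X_\ell\), as well as
\[
[X_\ell,E_{\ell,\ell+1}]=E_{\ell-1,\ell+1},\qquad
[E_{\ell-1,\ell+1},E_{\ell,\ell+1}]=-E_{\ell-1,\ell}.
\]
By downward induction it contains every \(E_{i,i+1}\), and these generate \(\so(d)\).

Let \(\mathfrak s\subseteq\so(d)\oplus\so(d)\) be generated by \((X,X)\), \((Y,0)\), and \((0,Y)\). It projects onto the first summand, so its intersection with that summand is an ideal of \(\so(d)\). This ideal contains \(Y\), and \(\so(d)\) is simple because \(d\) is odd. Hence \(\mathfrak s\) contains the first summand, and likewise the second. The facts above give smoothness and the first estimate.

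By positivity and compactness, \(q_1\ge c'\) for some \(c'\in(0,1)\). Convolution with \(q_1\) therefore contracts the total variation of signed measures of mass zero by the factor \(1-c'\). For \(s\ge1\), it follows that
\[
\|q_s-1\|_\infty\le2\|q_1\|_\infty(1-c')^{\lfloor s-1\rfloor}.
\]
This is the second estimate.
\end{proof}

\section{Sharpness}\label{app:sharp}

First consider the circle \(\R/\Z\). As \(t\to0\),
\[
\int\sqrt{f_t}\,d\nu\ge\int_{-1/2}^{1/2}\sqrt{w_t(x)}\,dx=(1-o(1))(16\pi t)^{1/4},
\qquad
f_{ct}(0)\ge(4\pi ct)^{-1/2}.
\]
Hence \(D_\infty(\mu_{ct})-D_{1/2}(\mu_t)\ge\frac12\ln(4/c)-o(1)\). Thus the factor \(4\) in \eqref{eq:abelian} cannot be reduced.

The second example uses a standard averaging argument over lattices.

\begin{proposition}
For every \(0<c<e\), there is a symmetric Gaussian semigroup on \(\T^\infty\) such that \(0<t_0<\infty\) and \(\mu_{ct_0}\) has no bounded density.
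\end{proposition}

\begin{proof}
Choose \(\delta\in(0,1)\) with \(ce^{2\delta}<e\), and put \(t_*=e^{2\delta-1}/(4\pi)\). In dimension \(n\), let \(\widetilde w\) equal \(w_{t_*}\) where \(w_{t_*}\le e^{-\delta n/2}\), and let it vanish elsewhere. The discarded mass is \(\theta_n=\Pr[\chi_n^2<(1-\delta)n]\), which tends to zero.

For a lattice \(\Lambda\) of covolume one, let \(\widetilde f\) be the periodization of \(\widetilde w\). Since \(\widetilde w\) is even, \(\int\widetilde f^{\,2}\,d\nu=\sum_{\lambda\in\Lambda}(\widetilde w*\widetilde w)(\lambda)\). Siegel's mean value theorem~\cite{Siegel} states that, for \(n\ge2\), the average over such lattices of the sum of a nonnegative function over \(\Lambda\setminus\{0\}\) equals its integral. The average of \(\int\widetilde f^{\,2}\,d\nu\) is therefore
\[
\|\widetilde w\|_2^2+(1-\theta_n)^2\le e^{-\delta n/2}+(1-\theta_n)^2 .
\]
Since \(\widetilde f\) has mean \(1-\theta_n\), some lattice satisfies
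\[
\|f_{t_*}-1\|_1\le2\theta_n+e^{-\delta n/4}.
\]

Choose a sequence of dimensions along which these errors are summable, and take the product of the corresponding flat tori. By (R3) and the bound \(\int\sqrt f\,d\nu\ge1-\frac12\|f-1\|_1\), we have \(D_{1/2}(\mu_{t_*})<\infty\). Hence \(t_0\le t_*\).

For \(t<1/(4\pi)\), the factor of dimension \(n\) has \(f_t(0)\ge(4\pi t)^{-n/2}\), which tends to infinity. So \(\mu_t\) has no bounded density at these times. Corollary~\ref{cor:central} then gives \(t_0>0\), and \(ct_0\le ct_*<1/(4\pi)\) completes the proof.
\end{proof}

\end{document}
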